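\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\title[Sharp Estimates for Quasi-Minimizers]{Sharp H\"older and Harnack Estimates for Nonhomogeneous Quasi-Minimizers on Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{stand}[thm]{Standing Hypotheses}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
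\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\begin{abstract}
On a doubling metric measure space with a Poincar\'e inequality, we prove that $K$-quasi-minimizers of nonhomogeneous $p$-energies have H\"older exponent $\exp(-CK^{1/(p-1)})$ and Harnack constant $(2K)^{CK^{1/(p-1)}}$. The data enter only through a nonlinear potential. Euclidean examples show that both rates are optimal. We also find the exact exponent in the weak Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how the regularity of a quasi-minimizer depends on its quasi-minimizing constant. In the Euclidean model case, due to Giaquinta and Giusti \cite{GG82}, a function $u\in W^{1,p}_{\rm loc}$, $1<p<\infty$, is a $K$-quasi-minimizer if
\begin{equation}\label{eq_model}
\int_{\{u\ne v\}}|\nabla u|^p\,dx\;\le\;K\int_{\{u\ne v\}}|\nabla v|^p\,dx
\end{equation}
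whenever $v-u$ has compact support. A nonhomogeneous functional adds $f_0+f_1(|u|^p+|v|^p)$ to the integrand on the right, and on a metric space upper gradients take the place of $|\nabla u|$. Gong, Manfredi and Parviainen \cite{GMP} proved H\"older continuity and a Harnack inequality in this generality, with unspecified constants. They assume a doubling measure of dimension $Q>p$, a Poincar\'e inequality, and $f_0,f_1\in L^s$ with $s>Q/p$.

We obtain the optimal form of both results. Put $\lambda=K^{1/(p-1)}$. We show that one can take
\[
\alpha=e^{-C\lambda}\qquad\text{and}\qquad H=(2K)^{C\lambda}
\]
as the H\"older exponent (Theorem~\ref{thm_holder}) and the Harnack constant (Theorem~\ref{thm_harnack}), where $C$ depends only on $p$ and the space. The $L^s$ condition is replaced by a potential condition. It admits the Lorentz space $L^{Q/p,1/p}$, which is the exact threshold for boundedness (Example~\ref{eg_data}). The H\"older exponent is optimal in $\R^n$ for all $1<p<n$ (Theorem~\ref{thm_sharpholder}). For the best Harnack constant $H(K)$ in $\R^n$ we prove that, as $K\to\infty$,
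\begin{equation}\label{eq_three}
\log H(K)\;\asymp\;
\begin{cases}
K^{1/(p-1)}\log K, & p<n-1,\\
K^{1/(p-1)}\log\log K, & p=n-1,\\
K^{1/(p-1)}, & p>n-1
\end{cases}
\end{equation}
(Theorem~\ref{thm_sharpharnack}). So the logarithm in the general bound cannot be removed, and for $p\le n-1$ the optimal H\"older exponent does not follow from the optimal Harnack inequality. Finally, for $K>1$ and $L^s$ data, nonnegative quasi-superminimizers satisfy a weak Harnack inequality in weak $L^{Qq_K/(Q-p)}$, where $q_K$ is the root in $(0,p-1)$ of
\begin{equation}\label{eq_qK}
K\,q^{p-1}(p-q)=(p-1)^{p-1}
\end{equation}
(Theorem~\ref{thm_exact}). Neither this exponent nor the weak norm can be improved.

The method is that of De Giorgi \cite{DeG}, with the expansion of positivity \cite{DiB}. The point is to run the iteration for $\lambda^{-1}\log u$, whose energy estimates do not involve $K$, and to return to $u$ only when the level sets are already small. For the exact weak Harnack exponent we test \eqref{eq_model} with a geometric mean of $u$ and a cut-off function. This also yields a logarithmic Caccioppoli inequality for quasi-superminimizers (Corollary~\ref{cor_log}).

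In $\R^n$, the qualitative theorems are due to Giaquinta and Giusti \cite{GG84} and to DiBenedetto and Trudinger \cite{DT}. Optimal rates are known for linear equations $\operatorname{div}(A\nabla u)=0$ with $A$ symmetric and $I\le A\le KI$, whose solutions satisfy \eqref{eq_model} with $p=2$. Bombieri and Giusti \cite{BG} obtained the Harnack constant $e^{C\sqrt K}$; see \cite{AAKT} for a recent extension. Guerra \cite{Guerra} showed that the resulting H\"older exponent $e^{-C\sqrt K}$ is optimal when $n\ge3$. The upper bounds use the equation, and our examples show that they fail for quasi-minimizers.

On metric spaces the homogeneous theory goes back to Kinnunen and Shanmugalingam \cite{KS}. Bj\"orn and Marola \cite{BM} adapted Moser's method, but could complete it only for minimizers. The power-type examples of Bj\"orn and Bj\"orn \cite{BBpower} were used in \cite{BBM} to bound the weak Harnack exponent from above. The positive result closest to Theorem~\ref{thm_exact} that we know is Martio's capacity estimate for quasi-minimizing potentials in $\R^n$. J.~Bj\"orn \cite{Bj} states it and shows that its range of exponents is $(0,q_K)$, with the endpoint left open.

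Section~\ref{sect_prelim} fixes the setting, and Section~\ref{sect_qmin} contains the Caccioppoli inequalities. Section~\ref{sect_bdd} treats De Giorgi classes and local boundedness. H\"older continuity and the Harnack inequalities are proved in Sections~\ref{sect_holder} and~\ref{sect_harnack}, and their optimality in Section~\ref{sect_sharp}.

\section{Preliminaries}\label{sect_prelim}

\subsection{Notation}
Every ball $B=B(x,r)$ in a metric space $X$ comes with a center and a radius, and $\sigma B=B(x,\sigma r)$. Concentric balls are denoted $B_r,B_R$. A \emph{sub-ball} of $B_0=B(x_0,R_0)$ is a ball contained in $B_0$ with radius at most $R_0$. A \emph{cut-off} between $B_r$ and $B_R$ is a $(R-r)^{-1}$-Lipschitz function $0\le\eta\le1$ which equals $1$ on $B_r$ and $0$ off $B_R$. We write $A\Subset\Om$ if $A$ is bounded and has positive distance from $X\setminus\Om$. Suprema, infima and oscillations of Sobolev functions are essential ones, and $p'=p/(p-1)$.

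\subsection{Newtonian spaces and Poincar\'e inequalities}
We denote by $N^{1,p}$ the Newtonian space and by $g_u$ the minimal $p$-weak upper gradient of $u$. We use the chain and product rules, and the fact that $g_u=g_v$ a.e.\ on $\{u=v\}$; see \cite[Chapter 2]{BB}. The space $N^{1,p}_{\rm loc}(\Om)$ consists of the functions that lie in $N^{1,p}(\Om')$ for all open $\Om'\Subset\Om$.

\begin{stand}
We have $1<p<Q$. The measure $\mu$ is doubling, and
\begin{equation}\label{eq_volume}
\mu(B(x,r))\ge c_\mu\,(r/R)^Q\mu(B(y,R))\qquad\text{for }x\in B(y,R),\ r\le R.
\end{equation}
For all balls $B$ of radius $r$ and all $u\in N^{1,p}(\Lambda B)$,
\begin{equation}\label{eq_PI}
\dashint_B|u-u_B|\,d\mu\le C_P\,r\Big(\dashint_{\Lambda B}g_u^p\,d\mu\Big)^{1/p}.
\end{equation}
\end{stand}

A constant is \emph{structural} if it depends only on $p,Q,c_\mu,C_P,\Lambda$. Unless stated otherwise, $c$ and $C$ are structural; in particular, they do not depend on $K$. Put $\kappa=Q/(Q-p)$. By \cite[Theorem 4.21]{BB},
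\begin{equation}\label{eq_SP}
\Big(\dashint_B|u-u_B|^{\kappa p}\,d\mu\Big)^{1/\kappa}\le Cr^p\dashint_{2\Lambda B}g_u^p\,d\mu .
\end{equation}
Hence, if $\phi\in N^{1,p}(X)$ vanishes off $B$, then
\begin{equation}\label{eq_sob}
\Big(\dashint_B|\phi|^{\kappa p}\,d\mu\Big)^{1/\kappa}\le C\dashint_B\big(r^pg_\phi^p+|\phi|^p\big)\,d\mu .
\end{equation}

\subsection{Potentials}
A \emph{gauge} is a nonnegative function $m$ on balls that increases under inclusion. For a ball $B$ of radius $R$ we put
\[
\PP_m(x,R)=\int_0^R\Big(\frac{m(B(x,\rho))}{\mu(B(x,\rho))}\Big)^{1/p}d\rho,
\qquad P_m(B)=\sup_{x\in B}\PP_m(x,R).
\]
When $m(B)=\int_Bf\,d\mu$ we write $\PP_f$ and $P_f$. By doubling,
\begin{equation}\label{eq_dyadic}
\sum_{j\ge0}2^{-j}R\,\Big(\frac{m(B(x,2^{-j}R))}{\mu(B(x,2^{-j}R))}\Big)^{1/p}\le C\,\PP_m(x,2R).
\end{equation}
If $f$ vanishes off $B$ and $s>Q/p$, then \eqref{eq_volume} and H\"older's inequality give
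\begin{equation}\label{eq_Ls}
P_f(B)\le C(s)\,R\Big(\dashint_Bf^s\,d\mu\Big)^{1/(sp)}.
\end{equation}
On a bounded set where $\mu(B(x,\rho))\ge b\rho^Q$ we also have $\PP_f(x,R)\le\int_0^Rf^{**}(b\rho^Q)^{1/p}d\rho$, with $f^{**}$ the average of the decreasing rearrangement. This integral is finite exactly when $f$ lies locally in $L^{Q/p,1/p}$, and then $P_f(B)\to0$ uniformly as $R\to0$.

The next lemma is a trace inequality of a familiar type.

\begin{lemma}\label{lemma_trace}
If $f\ge0$ and $\phi\in N^{1,p}(X)$ vanishes off a ball $B$ of radius $R$, then
\[
\int_Bf|\phi|^p\,d\mu\le C\,P_f(B)^p\int_B\big(g_\phi^p+R^{-p}|\phi|^p\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $G$ be the integrand on the right, $P=P_f(B)$, and $\rho_j=2^{-j-2}R$. Put
\[
a_j(x)=\rho_j\Big(\dashint_{B(x,2\rho_j)}f\,d\mu\Big)^{1/p},\qquad
b_j(y)=\rho_j\Big(\dashint_{B(y,\rho_j)}f\,d\mu\Big)^{1/p}.
\]
By \eqref{eq_dyadic}, $\sum a_j$ and $\sum b_j$ are at most $CP$ on $B$. Telescoping \eqref{eq_PI} over the balls $B(x,\rho_j/\Lambda)$ and using H\"older's inequality, we get for a.e.\ $x\in B$ with $f(x)>0$
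\[
|\phi(x)|^p\le C\Big[\sum_j\rho_j\Big(\dashint_{B(x,\rho_j)}G\,d\mu\Big)^{1/p}\Big]^p
\le CP^{p-1}\sum_ja_j(x)^{1-p}\rho_j^p\dashint_{B(x,\rho_j)}G\,d\mu .
\]
If $d(x,y)<\rho_j$, then $a_j(x)\ge c\,b_j(y)$. Multiplying by $f(x)$ and using Fubini's theorem, we find $\int f|\phi|^p\le CP^{p-1}\int_BG\sum_jb_j\le CP^p\int_BG$.
\end{proof}

\section{Quasi-Minimizers and Caccioppoli-Type Inequalities}\label{sect_qmin}

Let $\Om\subset X$ be open, and let $f_0,f_1\ge0$ be integrable on $\Om$ and zero elsewhere.

\begin{defn}
Let $K\ge1$. A function $u\in N^{1,p}_{\rm loc}(\Om)$ is a \emph{$K$-quasi-minimizer} with data $(f_0,f_1)$ if
\begin{equation}\label{eq_qmin}
\int_{\{u\ne v\}}g_u^p\,d\mu\le K\int_{\{u\ne v\}}\big(g_v^p+f_0+f_1(|u|^p+|v|^p)\big)\,d\mu
\end{equation}
whenever $v-u\in N^{1,p}(X)$ vanishes off a set $A\Subset\Om$. It is a \emph{$K$-quasi-subminimizer} (\emph{$K$-quasi-superminimizer}) if this holds for all such $v\le u$ ($v\ge u$).
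\end{defn}

The functionals of \cite{GMP} have integrands between $g_u^p-f_1|u|^p-f_0$ and $Lg_u^p+f_1|u|^p+f_0$. Their $K$-quasi-minimizers satisfy \eqref{eq_qmin} with constant $KL$ and data $(2f_0,f_1)$.

We need two energy estimates. In the first any power of $K$ would do. In the second it is essential that the constant is linear in $K$.

\begin{lemma}[Caccioppoli inequalities]\label{lemma_cacc}
Let $u$ be a $K$-quasi-subminimizer and let $B_0\Subset\Om$ satisfy $KP_{f_1}(B_0)^p\le c_0$, where $c_0>0$ is structural. Let $k\in\R$ and $w=(u-k)_+$, and let $B_R$ be a sub-ball of $B_0$. Then
\begin{equation}\label{eq_cacc1}
\int_{B_{R/2}}g_w^p\,d\mu\le CK^{p+1}\int_{B_R}\big(R^{-p}w^p+f_0+|k|^pf_1\big)\,d\mu .
\end{equation}
If $w\le S$ on $B_R$ and $r<R$, then also
\begin{equation}\label{eq_cacc2}
\int_{B_r}g_w^p\,d\mu\le2K\int_{B_R\cap\{w>0\}}\Big(\frac{S^p}{(R-r)^p}+f_0+(|k|+S)^pf_1\Big)\,d\mu .
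\end{equation}
\end{lemma}

\begin{proof}
{\bf Part (1): Truncation}.
Let $\eta$ be a cut-off between $B_r$ and $B_R$, and put $v=u-(S\eta-(S-w)_+)_+$. Up to a null set, $\{v\ne u\}$ lies between $B_r\cap\{w>0\}$ and $B_R\cap\{w>0\}$, and on it $v=k+S(1-\eta)$. So \eqref{eq_qmin} gives \eqref{eq_cacc2}.

{\bf Part (2): Hole filling} \cite{Widman}.
Write $D(\rho)=\int_{B_\rho}g_w^p$, $W=\int_{B_R}w^p$ and $F=\int_{B_R}(f_0+|k|^pf_1)$. Let $R/2\le\rho<\rho'\le R$. Let $\eta$ be a cut-off between $B_\rho$ and $B_{(\rho+\rho')/2}$, and $\tilde\eta$ a cut-off between the latter ball and $B_{\rho'}$. Take $v=u-\eta w$. On $\{v\neq u\}$ we have $g_v\le(1-\eta)g_w+wg_\eta$ and $|u|,|v|\le|k|+\tilde\eta w$. Hence
\[
D(\rho)\le C_1K\Big(D(\rho')-D(\rho)+\frac W{(\rho'-\rho)^p}+F+\int f_1(\tilde\eta w)^p\,d\mu\Big).
\]
If $c_0$ is small, Lemma~\ref{lemma_trace} bounds the contribution of the last integral by $\frac12D(\rho')+(\rho'-\rho)^{-p}W$. Therefore
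\[
D(\rho)\le\vartheta D(\rho')+C\big((\rho'-\rho)^{-p}W+F\big),\qquad\vartheta=1-\frac1{2(1+C_1K)} .
\]
We iterate along $\rho_i=R(1-\frac12\vartheta^{i/(2p)})$, for which $\rho_{i+1}-\rho_i\ge cRK^{-1}\vartheta^{i/(2p)}$. This gives $D(R/2)\le C\sum_i\vartheta^{i/2}(K^pR^{-p}W+F)$, and \eqref{eq_cacc1} follows.
\end{proof}

The next estimate keeps the exact value of $K$.

\begin{lemma}\label{lemma_mean}
Let $u\ge1$ be a $K$-quasi-superminimizer, and let $0\le\eta\le1$ be Lipschitz with $\{\eta>0\}\Subset\Om$. Put $\zeta=u/\eta\in[1,\infty]$, $V=f_0+2f_1$ and $h=g_\eta+V^{1/p}\eta$. Then, for $0<\theta<1$ and $t\ge1$,
\begin{equation}\label{eq_mean}
\int_{\{\zeta<t\}}g_u^p\,d\mu\le Kt^{p(1-\theta)}\int_{\{\zeta<t\}}\zeta^{p\theta}\Big(\frac{\theta g_u}{\zeta}+h\Big)^p d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The function $v=\max\{u,\ \min(u,t)^\theta\max(t\eta,1)^{1-\theta}\}$ is admissible, and $\{v>u\}=\{\zeta<t\}$. On this set $v=u^\theta(t\eta)^{1-\theta}=t^{1-\theta}\zeta^\theta\eta$, so $g_v\le v(\theta g_u/u+g_\eta/\eta)$. Since $v\ge u\ge1$, the integrand on the right of \eqref{eq_qmin} is at most $g_v^p+Vv^p\le(g_v+V^{1/p}v)^p$. This gives \eqref{eq_mean}.
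\end{proof}

\begin{cor}\label{cor_log}
In the situation of Lemma~\ref{lemma_mean}, let $\theta=(2^{p+1}K)^{-1/(p-1)}$ and $0\le q\le p\theta/2$. Then
\[
\int\eta^{p-q}u^{q-p}g_u^p\,d\mu\le\theta^{-p}\int_{\{\eta>0\}}u^q\eta^{-q}h^p\,d\mu .
\]
In particular, $\int\eta^pg_{\log u}^p\,d\mu\le CK^{p'}\int(g_\eta^p+V\eta^p)\,d\mu$.
\end{cor}

\begin{proof}
Let $Y=\int\zeta^{q-p}g_u^p$, which is finite because $\zeta\ge1$, and let $Z=\int_{\{\eta>0\}}\zeta^qh^p$. Integrate \eqref{eq_mean} against $t^{q-p-1}dt$ over $(1,\infty)$. By the Fubini and Minkowski inequalities,
\[
Y^{1/p}\le\Big(\frac{K(p-q)}{p\theta-q}\Big)^{1/p}\big(\theta Y^{1/p}+Z^{1/p}\big)\le\frac1{2\theta}\big(\theta Y^{1/p}+Z^{1/p}\big).
\]
Hence $Y\le\theta^{-p}Z$.
\end{proof}

\section{Local Boundedness and De Giorgi Classes}\label{sect_bdd}

\subsection{De Giorgi classes}
The H\"older and Harnack estimates use only the conclusions of Lemma~\ref{lemma_cacc}, so we turn them into a definition. The second condition is of the kind used by Ladyzhenskaya and Ural'tseva \cite{LU}.

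\begin{defn}
Let $K\ge2$ and let $m_0,m_1$ be gauges. A function $u\in N^{1,p}(B_0)$ belongs to $DG^+(B_0)=DG^+(B_0;K,m_0,m_1)$ if, for all sub-balls $B_R$, all $k\in\R$ and $w=(u-k)_+$,
\begin{align}
\int_{B_{R/2}}g_w^p\,d\mu&\le K^{p+1}\Big(R^{-p}\int_{B_R}w^p\,d\mu+m_0(B_R)+|k|^pm_1(B_R)\Big),\label{eq_DG1}\\
\int_{B_r}g_w^p\,d\mu&\le K\Big(\frac{S^p\mu(B_R\cap\{w>0\})}{(R-r)^p}+m_0(B_R)+(|k|+S)^pm_1(B_R)\Big),\label{eq_DG2}
\end{align}
the latter whenever $r<R$ and $w\le S$ on $B_R$. We put $DG^-=-DG^+$ and $DG=DG^+\cap DG^-$, and abbreviate $\PP_i=\PP_{m_i}$, $P_i=P_{m_i}$.
\end{defn}

On balls where Lemma~\ref{lemma_cacc} applies, a $K$-quasi-minimizer belongs to $DG(B_0)$ with constant $CK$ and $m_i(B)=\int_Bf_i\,d\mu$. In the same way, quasi-superminimizers belong to $DG^-$. Only the values of the data in $B_0$ matter here. The De Giorgi classes of \cite{GMP} are also included: take $K$ proportional to their Caccioppoli constant, $m_0(B)=\gamma^p\mu(B)^{1-1/s}$ and $m_1=0$.

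\subsection{A pointwise estimate}
The following bound comes from the iteration of Kilpel\"ainen and Mal\'y \cite{KM}; a Euclidean version for Caccioppoli classes is in \cite{BeM}. We give the proof because we need the constant to be polynomial in $K$.

\begin{lemma}\label{lemma_point}
There is a structural $N_0$ with the following property. Let $u\in DG^+(B_0)$ and $P_1(B_0)\le K^{-N_0}$. If $x$ is a Lebesgue point of $u$, $B(x,R)\subset B_0$, $R\le R_0/2$ and $k\in\R$, then
\[
u(x)\le k+K^{N_0}\Big[\Big(\dashint_{B(x,R)}(u-k)_+^p\,d\mu\Big)^{1/p}+\PP_0(x,2R)+|k|\,\PP_1(x,2R)\Big].
\]
In particular, if $P_0(B_0)<\infty$, then $u$ is bounded above on $\frac12B_0$.
\end{lemma}

\begin{proof}
Let $B^j=B(x,4^{-j}R)$ and $\omega_{i,j}=4^{-j}R\,(m_i(B^j)/\mu(B^j))^{1/p}$. For $A\ge1$ define
\[
k_0=k,\qquad Y_j=\Big(\dashint_{B^j}(u-k_j)_+^p\,d\mu\Big)^{1/p},\qquad k_{j+1}=k_j+AY_j .
\]
By Chebyshev's inequality, $\mu(B^j\cap\{u>k_{j+1}\})\le A^{-p}\mu(B^j)$. Now use H\"older's inequality, then \eqref{eq_sob} with a cut-off between $B^{j+1}$ and $\frac12B^j$, and then \eqref{eq_DG1}:
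\begin{align*}
Y_{j+1}&\le CA^{-p/Q}\Big(\dashint_{B^{j+1}}(u-k_j)_+^{\kappa p}\,d\mu\Big)^{1/(\kappa p)}\\
&\le CA^{-p/Q}K^{(p+1)/p}\big(Y_j+\omega_{0,j}+|k_j|\omega_{1,j}\big).
\end{align*}
As $K\ge2$, we may take for $A$ a structural power of $K$ that makes the last prefactor at most $\frac12$. Summing over $j\le J$ and using \eqref{eq_dyadic}, we see that $T_J=k_{J+1}-k$ satisfies
\[
T_J\le CA\big(Y_0+\PP_0(x,2R)+(|k|+T_J)\PP_1(x,2R)\big).
\]
For $N_0$ large the term with $T_J$ on the right can be absorbed. We may assume the potentials are finite. Then $Y_j\to0$, and so $u(x)\le\lim k_j$.
\end{proof}

\section{H\"older Continuity of Quasi-Minimizers}\label{sect_holder}

Recall that $\lambda=K^{1/(p-1)}$. In the next two lemmas we assume that
\begin{equation}\label{eq_setting}
0\le u\in DG^-(B_0),\qquad P_1(B_0)\le K^{-N},\qquad\chi:=K^NP_0(B_0)<\infty .
\end{equation}
The structural number $N\ge N_0$ is fixed at the end of the proof of Lemma~\ref{lemma_exp}, and no constant before that point depends on it. By \eqref{eq_dyadic}, for every sub-ball $B_R$ with $R\le R_0/2$ and every $t\ge\chi$,
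\begin{equation}\label{eq_tau}
m_0(B_R)+(2t)^pm_1(B_R)\le\tau\,t^pR^{-p}\mu(B_R),\qquad\tau:=CK^{-Np}.
\end{equation}
We take $N$ so large that $\tau\le1$. For $k>0$ and $H\ge1$ put
\[
\ell_{k,H}=\min\big\{H,\ \lambda^{-1}(\log(k/u))_+\big\}.
\]
We now sum \eqref{eq_DG2} over levels, as in \cite[Proposition 3.1]{DiGi}. The normalization by $\lambda$ makes $K$ disappear.

\begin{lemma}\label{lemma_log}
Assume \eqref{eq_setting} and $ke^{-\lambda H}\ge\chi$. If $B_R$ is a sub-ball and $r<R\le R_0/2$, then $\ell=\ell_{k,H}$ satisfies
\[
\int_{B_r}g_\ell^p\,d\mu\le\frac{CH}{(R-r)^p}\Big(\mu(B_R\cap\{u<k\})+\tau\mu(B_R)\Big).
\]
\end{lemma}

\begin{proof}
Let $t_i=ke^{-i}$ for integers $0\le i<\lambda H$. There are at most $2\lambda H$ layers $\{t_i/e\le u<t_i\}$, and $g_\ell=0$ a.e.\ off their union. On the $i$th layer $g_\ell\le e\,g_u/(\lambda t_i)$. Apply \eqref{eq_DG2} to $(t_i-u)_+$ with $S=t_i$, and use \eqref{eq_tau}. Each layer then contributes at most $e^p\lambda^{-p}K(R-r)^{-p}$ times the bracket in the statement. Since $\lambda^{1-p}K=1$, the lemma follows.
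\end{proof}

The next proof has three steps. We first make a sublevel set small, independently of $K$. An iteration on the logarithmic scale then reduces its density to a negative power of $K$. Only at that point do we use Lemma~\ref{lemma_point}.

\begin{lemma}[Expansion of positivity]\label{lemma_exp}
There is a structural $C_*$ with the following property. Assume \eqref{eq_setting}, let $32\Lambda B$ be a sub-ball of $B_0$, and let $k>0$ satisfy $\mu(B\cap\{u\ge k\})\ge\frac12\mu(B)$. Then
\[
\text{either}\quad\chi>e^{-C_*\lambda}k\qquad\text{or}\qquad u\ge e^{-C_*\lambda}k\quad\text{a.e.\ on }2B.
\]
\end{lemma}

\begin{proof}
Let $R$ be the radius of $B$. We will choose a structural $H\ge1$ and put $C_*=H+2$. Suppose that $\chi\le e^{-C_*\lambda}k$, so that Lemma~\ref{lemma_log} applies at all the levels below.

{\bf Part (1): Small density}.
The function $\ell=\ell_{k,H}$ vanishes on a fixed proportion of $8B$. By \eqref{eq_PI} and Lemma~\ref{lemma_log},
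\[
\dashint_{8B}\ell\,d\mu\le CR\Big(\dashint_{8\Lambda B}g_\ell^p\,d\mu\Big)^{1/p}\le CH^{1/p}.
\]
Hence $\mu(8B\cap\{u<ke^{-\lambda H}\})\le CH^{-1/p'}\mu(8B)$.

{\bf Part (2): Iteration}.
Put
\[
k_j=ke^{-\lambda(H+1-2^{-j})},\qquad r_j=4R(1+2^{-j}),\qquad Y_j=\frac{\mu(B_{r_j}\cap\{u<k_j\})}{\mu(8B)} .
\]
The function $\ell_{k_j,1}$ is at most $1$, vanishes on $\{u\ge k_j\}$, and is at least $2^{-j-1}$ on $\{u<k_{j+1}\}$. Multiply it by a cut-off between $B_{r_{j+1}}$ and $B_{(r_j+r_{j+1})/2}$. Then \eqref{eq_sob} and Lemma~\ref{lemma_log} give
\[
2^{-(j+1)p}\,Y_{j+1}^{1/\kappa}\le C2^{jp}(Y_j+\tau).
\]
Suppose that $Y_j>\tau$ for all $j$. Then $Y_{j+1}\le C4^{\kappa pj}Y_j^\kappa$. By the fast convergence lemma \cite[Lemma 7.1]{Giusti}, this forces $Y_j\to0$ once $Y_0$ is below a structural threshold. By Part (1) we can fix a structural $H$ for which this is the case, and we get a contradiction. Thus some $Y_j\le\tau$. With $k'=ke^{-\lambda(H+1)}$ we conclude that
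\[
\mu(4B\cap\{u<k'\})\le\tau\mu(8B).
\]

{\bf Part (3): Pointwise bound}.
Apply Lemma~\ref{lemma_point} to $-u$ at the level $-k'$ on $B(x,R)$, for $x\in2B$. Since $P_0(B_0)\le K^{-N}k'$, we get
\[
k'-u(x)\le K^{N_0}k'\big(C\tau^{1/p}+2K^{-N}\big)\le CK^{N_0-N}k' .
\]
Fix $N$ so that $C2^{N_0-N}\le\frac12$. Then $u\ge k'/2\ge e^{-C_*\lambda}k$ a.e.\ on $2B$.
\end{proof}

\begin{thm}\label{thm_holder}
There is a structural $C$ such that the following holds with
\[
\alpha=\exp\big(-CK^{1/(p-1)}\big).
\]
Let $u\in DG(B_0)$ with $|u|\le M$, and put $m=m_0+(3M)^pm_1$. For every sub-ball $B(x,R)$ and $0<r\le R$,
\begin{equation}\label{eq_holder}
\osc_{B(x,r)}u\le2\Big(\frac rR\Big)^\alpha\osc_{B(x,R)}u+\alpha^{-2}\sup_{r\le\rho\le R}\Big(\frac r\rho\Big)^\alpha P_m(B(x,\rho)).
\end{equation}
Consequently, a $K$-quasi-minimizer has a continuous representative if $P_{f_0}(B)$ and $P_{f_1}(B)$ tend to zero locally uniformly with the radius $R$ of $B$. If they are $O(R^\beta)$, it is locally H\"older continuous with exponent $\min\{\alpha,\beta\}$. For $f_0,f_1\in L^s$ with $s>Q/p$, one can take $\beta=1-Q/(sp)$.
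\end{thm}

\begin{proof}
For $|u|\le M$, conditions \eqref{eq_DG1} and \eqref{eq_DG2} follow from their cases $|k|\le M$, $S\le2M$. So $u\in DG(B_0;K,m,0)$, and this class is invariant under adding constants.

Let $\sigma=32\Lambda$ and $\rho\le R$, and write $\omega(\rho)=\osc_{B_\rho}u$. One of the functions $u-\inf_{B_\rho}u$ and $\sup_{B_\rho}u-u$ is at least $\omega(\rho)/2$ on half of $B_{\rho/\sigma}$. Lemma~\ref{lemma_exp}, with $B_\rho$ in the role of $B_0$, gives in both of its alternatives
\[
\omega(\rho/\sigma)\le\big(1-\tfrac12e^{-C_*\lambda}\big)\omega(\rho)+K^NP_m(B_\rho).
\]
If $C$ is large, the first factor is at most $\sigma^{-2\alpha}$, and $\sigma^\alpha\le2$. Let $\sigma^{-j-1}R<r\le\sigma^{-j}R$, and let $\Theta$ be the supremum in \eqref{eq_holder}. Iterating, we get
\[
\omega(r)\le\sigma^{-2\alpha j}\omega(R)+K^N\Theta\sum_{i=0}^{j-1}\sigma^{-2\alpha(j-1-i)}\sigma^{\alpha(j+1-i)} .
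\]
The sum is at most a structural multiple of $1/\alpha$, so \eqref{eq_holder} holds for $C$ large. On small balls, a quasi-minimizer belongs to $DG$ and is bounded, by Lemmas~\ref{lemma_cacc} and~\ref{lemma_point}. The remaining assertions follow from this, after enlarging $C$.
\end{proof}

\section{Harnack Inequalities for Quasi-Minimizers}\label{sect_harnack}

\subsection{The Harnack constant}
We begin with a weak Harnack inequality. To find a ball on which Lemma~\ref{lemma_exp} can start, we use local clustering in the spirit of \cite{DGV}, again on the logarithmic scale.

\begin{lemma}\label{lemma_weak}
Assume \eqref{eq_setting} with $B_0=100\Lambda B$. There is a structural $c>0$ such that, for $0<q\le c/\lambda$,
\[
\dashint_Bu^q\,d\mu\le3\max\big\{\inf_Bu,\chi\big\}^q .
\]
\end{lemma}

\begin{proof}
Let $I$ be the maximum on the right and $R$ the radius of $B$. Let $k>0$, and suppose that $\nu=\mu(B\cap\{u\ge k\})/\mu(B)>0$. We claim that
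\begin{equation}\label{eq_decay}
I\ge k\,(\nu/2)^{C\lambda}.
\end{equation}
This gives $\nu\le2(I/k)^{2q}$ for $k\ge I$ and $q\le1/(2C\lambda)$, and the lemma follows by integrating in $k$.

We may assume $ke^{-\lambda}\ge\chi$, since otherwise \eqref{eq_decay} is clear. Let $\ell=\ell_{k,1}$. For $\rho\le R$, cover $B$ by balls $B_i$ of radius $\rho$ whose centers form a maximal $\rho$-separated subset of $B$. The balls $2\Lambda B_i\subset3\Lambda B$ have bounded overlap. Suppose that $\ell=1$ on at least half of every $B_i$. As $\ell=0$ on $\{u\ge k\}$, \eqref{eq_SP} and Lemma~\ref{lemma_log} give
\[
\nu\mu(B)\le2^p\sum_i\int_{B_i}|\ell-\ell_{B_i}|^p\,d\mu\le C\rho^p\int_{3\Lambda B}g_\ell^p\,d\mu\le C\Big(\frac\rho R\Big)^p\mu(B).
\]
This is false for $\rho=c\nu^{1/p}R$ with $c$ small. For this $\rho$, therefore, $u>ke^{-\lambda}$ on half of some $B_i$.

Let $J$ be the least integer with $2^J\rho\ge2R$. Then $J\le C\log(2/\nu)$ and $B\subset2^JB_i$. Apply Lemma~\ref{lemma_exp} to $B_i,2B_i,\dots,2^{J-1}B_i$ in turn, stopping if the first alternative occurs. In either case $I\ge ke^{-\lambda-C_*\lambda J}$, which is \eqref{eq_decay}.
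\end{proof}

\begin{thm}\label{thm_harnack}
Let $B_0=200\Lambda B$, let $0\le u\in DG(B_0)$, and assume $P_1(B_0)\le K^{-N}$. Then, with a structural $C$,
\[
\sup_Bu\le K^{CK^{1/(p-1)}}\Big(\inf_Bu+P_0(B_0)\Big).
\]
In particular, if $u\ge0$ is a $K$-quasi-minimizer, $B_0\Subset\Om$ and $P_{f_1}(B_0)\le(2K)^{-C}$, then
\[
\sup_Bu\le(2K)^{CK^{1/(p-1)}}\Big(\inf_Bu+P_{f_0}(B_0)\Big).
\]
\end{thm}

The statement in \cite{GMP} uses $4B$ in place of $B_0$. An example in \cite{BM} shows that in general the enlargement has to depend on $\Lambda$.

\begin{proof}
Let $R$ be the radius of $B$, and let $I>\max\{\inf_Bu,\chi\}$. By Lemma~\ref{lemma_weak}, $\dashint_{2B}u^q\le3I^q$ for $q=c/\lambda\le p/2$. Put
\[
\vartheta=1-q/p,\qquad r_j=R(2-\vartheta^j),\qquad M_j=\max\big\{1,\ I^{-1}\sup_{B_{r_j}}u\big\}.
\]
The $M_j$ are bounded, by Lemma~\ref{lemma_point}. Apply that lemma with $k=0$ on balls of radius $r_{j+1}-r_j=R(1-\vartheta)\vartheta^j$ centered in $B_{r_j}$. On these balls $u^p\le(IM_{j+1})^{p-q}u^q$, so \eqref{eq_volume} gives
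\[
M_j\le CK^{N_0}\big((1-\vartheta)\vartheta^j\big)^{-Q/p}M_{j+1}^\vartheta .
\]
Take logarithms and iterate. As $1-\vartheta=c/(p\lambda)$, we find
\[
\log M_0\le C\sum_{j\ge0}\vartheta^j\Big(\log K+\log\frac1{1-\vartheta}+j\log\frac1\vartheta\Big)\le C\lambda\log K .
\]
This proves the first inequality. The second follows from Lemma~\ref{lemma_cacc}.
\end{proof}

\subsection{The exact weak Harnack exponent}
The function $q^{p-1}(p-q)$ increases from $0$ to $(p-1)^{p-1}$ on $[0,p-1]$. So \eqref{eq_qK} has a unique root $q_K\in(0,p-1)$ for each $K>1$, and $q_K\to p-1$ as $K\to1$.

\begin{thm}\label{thm_exact}
Let $K>1$ and $s>Q/p$. There are $c,C>0$, depending on $K$, $s$ and the structural constants, with the following property. Let $u\ge0$ be a $K$-quasi-superminimizer, let $B$ have radius $R$, and let $B_0=200\Lambda B\Subset\Om$. Write $[f]=R(\dashint_{B_0}f^s\,d\mu)^{1/(sp)}$ and assume $[f_1]\le c$. Then
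\[
\frac{\mu(B\cap\{u>t\})}{\mu(B)}\le C\Big(\frac{\inf_Bu+[f_0]}t\Big)^{\kappa q_K}\qquad\text{for all }t>0 .
\]
\end{thm}

The proof turns Lemma~\ref{lemma_mean} into a differential inequality for the energy of the sublevel sets. With the right choice of $\theta$, that inequality has the critical growth rate. A finite bootstrap then shows that the error term is of lower order.

\begin{proof}
In this proof constants may depend on $K$, $s$ and the auxiliary parameters. Let $I>\inf_Bu+[f_0]$ and replace $u$ by $1+u/I$, which is a $K$-quasi-superminimizer with data $(I^{-p}f_0,f_1)$. Then $u\ge1$, $\inf_Bu\le2$, and $[V]\le C$ for the function $V$ of Lemma~\ref{lemma_mean}. By \eqref{eq_Ls} and Lemma~\ref{lemma_weak}, $\dashint_{2B}u^{b}\le C$ for some $b>0$. Put
\[
\theta=\frac{q_K}{p-1}\in(0,1),\qquad a=p(1-\theta),\qquad\beta=K\theta^p .
\]
Then $p\theta=\theta+q_K$. By \eqref{eq_qK}, $\beta=\theta/(p-q_K)<1$ and $a\beta/(1-\beta)=\theta$.

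\emph{Claim.} Let $R\le r<r'\le2R$ and $0<q\le p\theta$, and suppose that $\dashint_{B_{r'}}u^{qs'}\le C$, where $s'=s/(s-1)$. If $0<\bar q<q$ and $\bar q\le q_K$, then
\begin{equation}\label{eq_claim}
\mu(B_r\cap\{u\ge t\})\le Ct^{-\kappa\bar q}\mu(B)\qquad\text{for }t\ge1 .
\end{equation}

{\bf Part (1): Energy growth}.
Let $r''=(r+r')/2$, let $\psi$ be a cut-off between $B_{r''}$ and $B_{r'}$, and take $\eta=\psi^{p/(p-q)}$ in Lemma~\ref{lemma_mean}. Then $\eta^{-q}g_\eta^p\le CR^{-p}$. By H\"older's inequality,
\[
\int_{\{\eta>0\}}\zeta^qh^p\,d\mu\le CZ,\qquad Z:=R^{-p}\mu(B).
\]
Define
\[
E(t)=t^{-a}\int_{\{\zeta<t\}}g_u^p\,d\mu,\qquad F(t)=\int_1^tE(\xi)\,\frac{d\xi}\xi .
\]
By Fubini's theorem, $\int_{\{\zeta<t\}}\zeta^{-a}g_u^p=E(t)+aF(t)$. For $0<\delta\le1$ we have $(x+y)^p\le(1+\delta)x^p+C\delta^{1-p}y^p$, so \eqref{eq_mean} yields
\[
E\le(1+\delta)\beta\,(E+aF)+C\delta^{1-p}Z\,t^{p\theta-q}.
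\]
Fix $\delta_0\in(0,1]$ with $(1+\delta_0)\beta<1$. Let $\sigma=(q-\bar q)/2$ and $\delta=\delta_0t^{-\sigma/(p-1)}$. Solving for $E$, we obtain
\begin{equation}\label{eq_ode}
E(t)\le\big(\theta+Ct^{-\sigma/(p-1)}\big)F(t)+CZ\,t^{\theta+q_K-\bar q-\sigma}.
\end{equation}
Now $E=tF'$ a.e., $F(1)=0$ and $\bar q\le q_K$. Gronwall's lemma therefore gives
\[
F(t)\le CZt^\theta\int_1^t\xi^{q_K-\bar q-\sigma-1}\,d\xi\le CZ\,t^{\theta+q_K-\bar q}.
\]
By \eqref{eq_ode}, $E$ obeys the same bound. Since $a+\theta+q_K=p$ and $\zeta=u$ on $B_{r''}$,
\[
\int_{B_{r''}\cap\{u<t\}}g_u^p\,d\mu\le CZ\,t^{p-\bar q}.
\]
Apply \eqref{eq_sob} in $2B$ to $\min\{(u-t)_+,t\}$ times a cut-off between $B_r$ and $B_{r''}$. As $\mu(B_{r'}\cap\{u>t\})\le Ct^{-q}\mu(B)$, we get
\[
t^p\Big(\frac{\mu(B_r\cap\{u\ge2t\})}{\mu(B)}\Big)^{1/\kappa}\le Ct^{p-\bar q},
\]
and the claim follows.

{\bf Part (2): Bootstrap}.
Suppose that $\dashint_{B_{r'}}u^b\le C$. If $b/s'>q_K$, the claim applies with $q=\min\{b/s',p\theta\}$, $\bar q=q_K$ and $r=R$, and proves the theorem. Otherwise it applies with $q=b/s'$, and bounds $\dashint_{B_r}u^{\bar b}$ for every $\bar b<\kappa b/s'$ and $R<r<r'$. The assumption $s>Q/p$ means that $\kappa>s'$. So the first case is reached after a number of steps that depends only on the parameters.
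\end{proof}

\section{Sharpness}\label{sect_sharp}

We now work in $\R^n$, $n\ge2$, with Lebesgue measure. Here $\Lambda=1$, and $Q=n$ if $p<n$. Constants depend only on $n$ and $p$. Outside Example~\ref{eg_data} we take $f_0=f_1=0$.

\subsection{The data and the weak Harnack exponent}

\begin{eg}\label{eg_data}
Let $p<n$, and let $f_0\in L^1(B(0,1))$ be radial and nonincreasing. The function $u(x)=\int_{|x|}^1f_0(\rho)^{1/p}d\rho$ satisfies $|\nabla u|^p=f_0$. So it minimizes $\int(|\nabla v|^p-f_0)_+\,dx$, and it satisfies \eqref{eq_qmin} with $K=1$. It is bounded if and only if $f_0\in L^{n/p,1/p}$.
\end{eg}

\begin{eg}
Let $p<n$ and $\gamma>n/p-1$. By \cite[Theorem 5.1]{BBpower}, $|x|^{-\gamma}$ is a quasi-minimizer in the punctured unit ball, with constant
\[
\Big(\frac{p-1}{n-p}\Big)^{p-1}\frac{\gamma^p}{p\gamma-(n-p)} .
\]
Its truncations $\min\{|x|^{-\gamma},T\}$ are quasi-superminimizers in the whole ball with the same constant; see \cite[Sections 2 and 5]{Bj}. For $\gamma=(n-p)/q_K$ this constant equals $K$, and $n/\gamma=\kappa q_K$. Letting $T\to\infty$, we see that Theorem~\ref{thm_exact} fails for every larger exponent, and also for the strong $L^{\kappa q_K}$ norm.
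\end{eg}

\subsection{The H\"older exponent}
The remaining examples are checked along curves. We use the absolute continuity of Sobolev functions on almost every line, ray or meridian, and the following one-dimensional fact.

\begin{lemma}\label{lemma_1d}
Let $\Phi$ be Lipschitz and nondecreasing on a bounded interval $I$, with $\sup_I\Phi'\le A\,\dashint_I\Phi'$. Then
\[
\int_I(\Phi')^p\le A^{p-1}|I|^{1-p}\Big(\int_I\Phi'\Big)^p .
\]
If $v$ agrees with $\Phi$ at the endpoints, the right side is at most $A^{p-1}\int_I|v'|^p$. The hypothesis holds with $A=1+\nu|I|$ if $\log\Phi'$ is $\nu$-Lipschitz.
\end{lemma}

\begin{proof}
Use $(\Phi')^p\le(\sup\Phi')^{p-1}\Phi'$, and then H\"older's inequality. For the last assertion, $\int_I\Phi'\ge\sup_I\Phi'\int_0^{|I|}e^{-\nu\xi}d\xi\ge|I|\sup_I\Phi'/(1+\nu|I|)$.
\end{proof}

Like Guerra's solutions \cite{Guerra}, the next example is homogeneous and almost constant on each of two hemispheres. The new point is its quasi-minimizing constant $\nu^{p-1}$. For $p=2$, an equation with such a solution must have ellipticity ratio at least $c\nu^2$, by \cite{BG}.

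\begin{thm}\label{thm_sharpholder}
Let $1<p<n$. For large $\nu$ put $F(z)=\int_0^z\nu e^{-\nu|\xi|}d\xi$ and $\alpha=\nu e^{-\nu/2}$. Then
\[
u(x)=|x|^\alpha F(x_n/|x|)
\]
is a $C\nu^{p-1}$-quasi-minimizer in $\R^n$. Hence for every large $K$ there is a $K$-quasi-minimizer that is not H\"older continuous at $0$ with any exponent above $\exp(-cK^{1/(p-1)})$.
\end{thm}

\begin{proof}
Write $r=|x|$, $e_r=x/r$ and $z=x_n/r$. Then
\[
\nabla u=r^{\alpha-1}\big(\alpha F(z)e_r+F'(z)(e_n-ze_r)\big),
\]
so $u\in W^{1,p}_{\rm loc}$. Note that $F'(1/2)=\alpha$. Let $\varphi\in W^{1,p}$ have compact support, and put $v=u+\varphi$, $E=\{\varphi\ne0\}$ and $\mathcal E=\int_E|\nabla v|^p$.

{\bf Part (1): Radial energy}.
Let $\gamma=(1-\alpha)(p-1)$ and $b=(n-1)/(n-1-\gamma)$, so that $1\le b\le C$. The field
\[
Z=r^{-\gamma}\big(bze_r+e_n-ze_r\big)
\]
lies in $L^{p'}_{\rm loc}$. Away from the origin its divergence is $((b-1)(n-1-\gamma)-\gamma)zr^{-\gamma-1}=0$. As $\gamma<n-1$, it is divergence free in $\R^n$, and so $\int_EZ\cdot\nabla u=\int_EZ\cdot\nabla v$. Moreover
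\[
Z\cdot\nabla u=r^{(\alpha-1)p}\big(b\alpha zF(z)+(1-z^2)F'(z)\big)\ge\tfrac14\alpha\,r^{(\alpha-1)p},
\]
by the first term if $|z|\ge\frac12$ and by the second if $|z|\le\frac12$. H\"older's inequality now gives
\begin{equation}\label{eq_radial}
\int_E(\alpha r^{\alpha-1})^p\,dx\le C\mathcal E .
\end{equation}
Since $|\partial_ru|\le\alpha r^{\alpha-1}$ and $p<n$, Hardy's inequality yields
\begin{equation}\label{eq_hardy}
\int|\varphi|^pr^{-p}\,dx\le C\int_E|\partial_r\varphi|^p\,dx\le C\mathcal E .
\end{equation}

{\bf Part (2): Angular energy}.
Where $|z|\ge\frac12$ we have $|\nabla u|\le2\alpha r^{\alpha-1}$, and \eqref{eq_radial} applies. Where $|z|<\frac12$ we have $|\nabla u|\le2r^{\alpha-1}F'(z)$. Use the coordinates $x=r(\sqrt{1-z^2}\,\omega,z)$ with $\omega\in S^{n-2}$. For $|z|\le\frac34$, $dx$ is comparable to $r^{n-1}dr\,dz\,d\omega$ and $|\partial_zv|\le Cr|\nabla v|$.

Fix $(r,\omega)$ and put $\psi(z)=r^{-\alpha}\varphi$, so that $F+\psi=r^{-\alpha}v$. Let $I=(z_0,z_1)$ be a component of $\{\psi\ne0\}\cap(-\frac34,\frac34)$ that meets $(-\frac12,\frac12)$. If $z_1<\frac34$, put $z_+=z_1$, so that $\psi(z_+)=0$. If $z_1=\frac34$, choose $z_+\in(\frac58,\frac34)$ with $|\psi(z_+)|\le8\int_I|\psi|$. Define $z_-$ symmetrically. When $z_1=\frac34$, concavity gives
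\[
F(z_1)-F(z_+)\le F(\tfrac58)-F(\tfrac12)\le F(z_+)-F(z_-),
\]
and similarly at the other end. Thus in all cases
\[
\int_IF'\le3\big(F(z_+)-F(z_-)\big)\le C\int_I\big(|(F+\psi)'|+|\psi|\big).
\]
By Lemma~\ref{lemma_1d} and H\"older's inequality,
\[
\int_I(F')^p\le C\nu^{p-1}\int_I\big(|(F+\psi)'|^p+|\psi|^p\big).
\]
Sum over $I$, multiply by $r^{(\alpha-1)p+n-1}$, and integrate in $r$ and $\omega$. By \eqref{eq_hardy} the result is at most $C\nu^{p-1}\mathcal E$. Hence $\int_E|\nabla u|^p\le C\nu^{p-1}\mathcal E$. For the last assertion take $\nu=cK^{1/(p-1)}$.
\end{proof}

\subsection{The Harnack constant}
Let $H(K)$ be the supremum of $\sup_{B_1}u/\inf_{B_1}u$ over all positive $K$-quasi-minimizers in $B_{500}=B(0,500)$.

\begin{thm}\label{thm_sharpharnack}
Let $n\ge2$ and $1<p<\infty$. Then \eqref{eq_three} holds for all large $K$, with constants depending only on $n$ and $p$.
\end{thm}

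The lower bounds for $p\le n-1$ come from a function concentrated near a line. The upper bounds for $p\ge n-1$ come from restricting to a well-chosen sphere. This classical way of gaining one dimension is also used in \cite{BS}.

\begin{proof}
{\bf Part (1): Lower bounds}.
By scaling we may construct examples in the unit ball and evaluate them in $B_{1/500}$. Lemma~\ref{lemma_1d}, applied on lines, shows that $e^{\nu x_1}$ is a $(1+2\nu)^{p-1}$-quasi-minimizer there. This gives the lower bound for $p>n-1$.

Now let $p\le d:=n-1$ and write $x=(y,z)\in\R^d\times\R$. For large $\nu$ put $\delta=\nu^{-1/p'}$ and
\[
G(\rho)=\int_\rho^1\xi^{-\frac{d-1}{p-1}}d\xi,\qquad
\Phi(t)=\int_0^{\min\{t,2\}}\min\{1,\xi^{\nu-1}\}\,d\xi,\qquad
U(\rho)=\Phi\Big(\frac{2G(\rho)}{G(\delta)}\Big).
\]
We claim that $u=(2+z)U(|y|)$ is a $C\nu^{p-1}$-quasi-minimizer in $\{|y|<1,\ |z|<1\}$. Define $\varphi,v,E,\mathcal E$ as in the previous proof. Since $u$ is affine in $z$,
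\begin{equation}\label{eq_axial}
\int_EU^p\,dx=\int_E|\partial_zu|^p\,dx\le\mathcal E .
\end{equation}
Fix $z$ and a ray $y=\rho\omega$, and let $(a,b)$ be a component of $\{\varphi\ne0\}$ on this ray.

Suppose first that $a\ge\delta$. In the variable $t=2G(\rho)/G(\delta)$, the energy $\int|\partial_\rho\,\cdot\,|^p\rho^{d-1}d\rho$ is a constant multiple of $\int|\partial_t\,\cdot\,|^pdt$. For $t\le t_1\le2$ we have $\Phi'(t)\ge\Phi'(t_1)(t/t_1)^{\nu-1}$. So Lemma~\ref{lemma_1d} applies with $A=\nu$ on every subinterval of $[0,2]$, and
\[
\int_a^b|\partial_\rho u|^p\rho^{d-1}d\rho\le\nu^{p-1}\int_a^b|\partial_\rho v|^p\rho^{d-1}d\rho .
\]

Suppose next that $a<\delta$. Since $G(\delta)\ge c\delta|G'(\delta)|$, we have $|U'|\le C/\delta$ and
\[
\int_0^1|U'|^p\rho^{d-1}d\rho\le2^pG(\delta)^{1-p}\le C\delta^{d-p}.
\]
Also $U$ is a constant $\ge1$ on $(0,\delta]$, and hence $U\ge\frac12$ on $(0,(1+c)\delta]$. Using the pointwise bound if $b\le(1+c)\delta$ and the integral bound otherwise, we get
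\[
\int_a^b|\partial_\rho u|^p\rho^{d-1}d\rho\le C\delta^{-p}\int_a^bU^p\rho^{d-1}d\rho .
\]
As $\delta^{-p}=\nu^{p-1}$, the claim follows from these two cases and \eqref{eq_axial}.

Finally, $U(0)\ge1$ and $U(10^{-3})\le(C/G(\delta))^\nu$. Taking $\nu=cK^{1/(p-1)}$, we obtain $\log H(K)\ge\nu\log(cG(\delta))$. Here $G(\delta)$ is comparable to a positive power of $K$ if $p<d$, and $G(\delta)=\log(1/\delta)\asymp\log K$ if $p=d$.

{\bf Part (2): Upper bounds}.
For $p<n-1$ use Theorem~\ref{thm_harnack}. Let $p\ge n-1$, and let $u$ be a positive continuous $K$-quasi-minimizer in $B_{500}$. Replace $u$ by $1+u/\inf_{B_1}u$, so that $u\ge1$ and $\inf_{B_1}u=2$. Let $q=c/\lambda$ with $c$ small, and put $W=u^{q/p}$. Apply Lemma~\ref{lemma_weak} on $B_3$, and Corollary~\ref{cor_log} with $\eta=\psi^{p/(p-q)}$ for a cut-off $\psi$ between $B_2$ and $B_3$. This gives
\begin{equation}\label{eq_W}
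\int_{B_2}\big(W^p+|\nabla W|^p\big)\,dx\le C .
\end{equation}
If $p>n-1$, Morrey's inequality gives $W\le C$ on some sphere $S_\rho=\partial B_\rho$ with $1<\rho<2$. By the maximum principle, $u\le C^{p/q}\le e^{C\lambda}$ on $B_1$.

Let $p=n-1$, and write $M(\rho)=\sup_{B_\rho}u$. Theorem~\ref{thm_harnack} gives $\log(M(2)/M(1))\le C\lambda\log K$. Split $B_2\setminus B_1$ into $J$ shells of equal width, where $J$ is an integer comparable to a large fixed power of $K$. On more than half of the shells $M(\cdot)$ at most doubles. On more than half of them the integral in \eqref{eq_W} is at most $C/J$. So there are $\rho_0\ge1$ and $\rho\in(\rho_0+\frac1{2J},\rho_0+\frac1J)$ with
\[
M:=M(\rho_0+1/J)\le2M(\rho_0),\qquad\|W\|_{W^{1,p}(S_\rho)}\le C .
\]
Put $w=(u-M/4)_+$ and $T=(M/4)^{q/p}$. The sphere has dimension $p$, so Trudinger's inequality bounds the measure of $S_\rho\cap\{W>T\}$ by $Ce^{-c_1T}$. Moreover $|\nabla w|\le C\lambda M|\nabla W|$ on $S_\rho$. Hence
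\[
\int_{S_\rho}w^p\le CM^pe^{-c_1T},\qquad\int_{S_\rho}|\nabla w|^p\le C\lambda^pM^p,
\]
where the gradients are tangential. Let $\varepsilon=\frac12e^{-c_1T/p}$ and $\tilde w(r\omega)=w(\rho\omega)(1-(\rho-r)/\varepsilon)_+$. Then
\[
\int_{B_\rho}\big(\tilde w^p+|\nabla\tilde w|^p\big)\,dx\le C\lambda^pM^p\varepsilon .
\]
The function $(w-\tilde w)_+$ lies in $W^{1,p}_0(B_\rho)$. Testing \eqref{eq_model} with $v=u-(w-\tilde w)_+$ gives $\int_{\{w>\tilde w\}}|\nabla w|^p\le K\int|\nabla\tilde w|^p$. By Poincar\'e's inequality for $(w-\tilde w)_+$, it follows that $\int_{B_\rho}w^p\le CK\lambda^pM^p\varepsilon$. Now apply Lemma~\ref{lemma_point} with $k=M/4$ on balls of radius $1/(2J)$ centered in $B_{\rho_0}$:
\[
M/4\le M(\rho_0)-M/4\le K^CJ^{n/p}\|w\|_{L^p(B_\rho)}\le K^{C'}M\varepsilon^{1/p}.
\]
Thus $T\le C\log K$, and $\log(M/4)=(p/q)\log T\le C\lambda\log\log K$. Since $\sup_{B_1}u\le M$, the proof is complete.
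\end{proof}

\begin{thebibliography}{AAKT26}

\bibitem[AAKT26]{AAKT} S.~Armstrong, B.~Avelin, T.~Kuusi, A.~Turpeinen, \emph{Coarse ellipticity and De Giorgi--Nash--Moser theory in the optimal range}, arXiv:2610.11879.

\bibitem[BeM20]{BeM} L.~Beck, G.~Mingione, \emph{Lipschitz bounds and nonuniform ellipticity}, Comm. Pure Appl. Math. 73 (2020), 944--1034.

\bibitem[BS21]{BS} P.~Bella, M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem[BB11a]{BB} A.~Bj\"orn, J.~Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem[BB11b]{BBpower} A.~Bj\"orn, J.~Bj\"orn, \emph{Power-type quasiminimizers}, Ann. Acad. Sci. Fenn. Math. 36 (2011), 301--319.

\bibitem[BBM10]{BBM} A.~Bj\"orn, J.~Bj\"orn, N.~Marola, \emph{BMO, integrability, Harnack and Caccioppoli inequalities for quasiminimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1489--1505.

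\bibitem[BM06]{BM} A.~Bj\"orn, N.~Marola, \emph{Moser iteration for (quasi)minimizers on metric spaces}, Manuscripta Math. 121 (2006), 339--366.

\bibitem[Bj16]{Bj} J.~Bj\"orn, \emph{Sharp exponents and a Wiener type condition for boundary regularity of quasiminimizers}, Adv. Math. 301 (2016), 804--819; arXiv:1504.08197.

\bibitem[BG72]{BG} E.~Bombieri, E.~Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

\bibitem[DeG57]{DeG} E.~De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino (3) 3 (1957), 25--43.

\bibitem[DiB89]{DiB} E.~DiBenedetto, \emph{Harnack estimates in certain function classes}, Atti Sem. Mat. Fis. Univ. Modena 37 (1989), 173--182.

\bibitem[DG16]{DiGi} E.~DiBenedetto, U.~Gianazza, \emph{Some properties of DeGiorgi classes}, arXiv:1604.07699.

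\bibitem[DGV06]{DGV} E.~DiBenedetto, U.~Gianazza, V.~Vespri, \emph{Local clustering of the non-zero set of functions in $W^{1,1}(E)$}, Rend. Lincei Mat. Appl. 17 (2006), 223--225.

\bibitem[DT84]{DT} E.~DiBenedetto, N.~S.~Trudinger, \emph{Harnack inequalities for quasi-minima of variational integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 295--308.

\bibitem[GG82]{GG82} M.~Giaquinta, E.~Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. 148 (1982), 31--46.

\bibitem[GG84]{GG84} M.~Giaquinta, E.~Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 79--107.

\bibitem[Giu03]{Giusti} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem[GMP10]{GMP} J.~Gong, J.~J.~Manfredi, M.~Parviainen, \emph{Nonhomogeneous variational problems and quasi-minimizers on metric spaces}, arXiv:1008.4976.

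\bibitem[Gue26]{Guerra} A.~Guerra, \emph{On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory}, arXiv:2606.28244.

\bibitem[KM94]{KM} T.~Kilpel\"ainen, J.~Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994), 137--161.

\bibitem[KS01]{KS} J.~Kinnunen, N.~Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. 105 (2001), 401--423.

\bibitem[LU68]{LU} O.~A.~Ladyzhenskaya, N.~N.~Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem[Wid71]{Widman} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}
\end{document}
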